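\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Second moments of random Schl\"afli cones by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\D}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\T}{{\mathcal T}}
\newcommand{\lin}{{\rm lin}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\maketitle

\begin{abstract}
Independent uniform hyperplanes through the origin dissect $\Rd$ into polyhedral cones, and a uniform choice among these cones gives the isotropic random Schl\"afli cone. Hug and Schneider found all mixed second moments of its total face contents. We give a short, elementary proof of their formula, for every dimension and every number of hyperplanes. It consists in counting the cones that contain two given points and then applying Fubini's theorem. No weighted random cones, quermassintegrals or decompositions of faces are needed.
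\end{abstract}

\section{Introduction}\label{sec1}

Many mean values for random hyperplane tessellations can be found by counting incidences. If the hyperplanes are in general position, a face of codimension $k$ belongs to $2^k$ cells, so that a sum over cells can be turned into a sum over intersections of hyperplanes. Second moments have required much more effort, and few of them are known explicitly. The purpose of this note is to show that, for the face contents of conical tessellations, they too come from counting incidences.

The model goes back to Cover and Efron \cite{CE67}. One takes $n$ independent random hyperplanes through the origin of $\Rd$, here with the rotation invariant distribution, and selects uniformly one of the cells into which they divide the space. Following Hug and Schneider \cite{HS16}, we call the result the isotropic random Schl\"afli cone, $S_n$. For a polyhedral cone, let $\Lambda_r$ be the sum of the normalized solid angles of its $r$-dimensional faces. Up to constant factors, the functionals $\Lambda_1,\dots,\Lambda_d$ include the number of vertices, the edge length, the surface area and the volume of the corresponding spherical polytope.

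The main result of \cite{HS16}, Theorem 8.1 there, is an explicit formula for $\E(\Lambda_r\Lambda_s)(S_n)$, for all $r$ and $s$. Moments of this kind had been computed by Miles on the two-dimensional sphere \cite{Mil71} and, earlier, for the typical cell of a stationary isotropic Poisson hyperplane tessellation in Euclidean space \cite{Mil61}. Later work treats lower-dimensional faces (Kabluchko and Th\"ale \cite{KT21}), distributional questions for random cones (Kabluchko \cite{Kab26}) and Poisson hyperplanes in spaces of constant curvature (Gusakova, Kabluchko and Th\"ale \cite{GKT26}).

The only proof of the Hug--Schneider formula known to us is the original one, in Sections 5 to 8 of \cite{HS16}, which adapts a method of Miles. It first settles the case $s=d$ by means of the cell containing a fixed direction. It then constructs auxiliary random cones by successive selections and identifies them as Schl\"afli cones weighted by sums of quermassintegrals. Finally, a decomposition of faces reduces the problem to the first case in subspaces of lower dimension. Schneider's simplification \cite{Sch16} of the Euclidean proof also rests on weighted faces and on the decomposition of Miles.

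The proof below uses none of these steps. We write $\Lambda_r\Lambda_s$ as an integral over pairs of points, one lying on $d-r$ of the hyperplanes and the other on $d-s$ of them, and we sum over the cells under the integral sign. A hyperplane containing both points doubles the number of cells containing them, a hyperplane containing just one of them has no effect, and each remaining hyperplane must not separate them. After averaging, the two points are independent and uniform on the unit sphere of the subspace cut out by the hyperplanes of the first kind. This accounts for every factor in the formula.

Two of the ideas are classical. Goudsmit \cite{Gou45} obtained the second moment of the area of a cell in a planar line tessellation from the probability that no line separates two points; see \cite{RS20} for a recent account. The use of the multiplicities $2^k$ for first moments of random cones is found in \cite{CE67}. Moreover, our summation index $p$ corresponds to the one by which faces are classified in \cite{Mil61}, \cite{Sch16} and \cite{HS16}. What we add is the observation that Goudsmit's argument, applied to points on intersections of the hyperplanes and with multiplicities, gives all the mixed moments at once. Apart from elementary facts on polyhedra and on the uniform distribution on a sphere, we quote only Schl\"afli's count of the cells, which enters as a normalizing constant.

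Section \ref{sec2} contains the definitions. In Section \ref{sec3} we do the counting, for fixed hyperplanes. In Section \ref{sec4} we take expectations and arrive at the formula, Theorem \ref{T4.1}.

\section{Face contents and random Schl\"afli cones}\label{sec2}

Throughout, $d\ge 2$ and $n\ge 1$ are integers, and $I,J$ denote subsets of $\{1,\dots,n\}$. The angle between points $x,y$ of the unit sphere $\Sd$ is $\alpha(x,y):=\arccos\langle x,y\rangle$. For a linear subspace $L\ne\{0\}$ of $\Rd$, let $\sigma_L$ be the uniform probability measure on $L\cap\Sd$, regarded as a measure on $\Rd$. It is the only probability measure on $L\cap\Sd$ that is invariant under all orthogonal maps of $L$, and it vanishes on proper subspaces of $L$.

Let $C$ be a polyhedral cone and ${\mathcal F}_r(C)$ the set of its $r$-dimensional faces. The {\em total $r$-face content} of $C$ is
$$ \Lambda_r(C):=\sum_{F\in{\mathcal F}_r(C)}\sigma_{\lin F}(F),\qquad r=1,\dots,d,$$
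where $\lin F$ is the linear hull of $F$. (In \cite{HS16}, the summand is written $V_r(F)$.)

Suppose that $u_1,\dots,u_n\in\Sd$ are in {\em general position}, that is, each subfamily with at most $d$ members is linearly independent. Put
$$ H_i:=u_i^\perp,\qquad L_I:=\bigcap_{i\in I}H_i,\qquad L_\emptyset:=\Rd,$$
so that $\dim L_I=\max\{d-|I|,0\}$. To a sign vector $\eps\in\{-1,1\}^n$ belongs the cone
$$ C_\eps:=\{x\in\Rd:\eps_i\langle u_i,x\rangle\ge 0\mbox{ for }i=1,\dots,n\}.$$
The cones $C_\eps$ with interior points are the {\em cells}, and $\T$ is the set of all cells. A cell determines its sign vector, since its interior points satisfy all $n$ inequalities strictly. By Schl\"afli's theorem (see \cite[Lemma 8.2.1]{SW08}), the number of cells is
$$ C(n,d):=2\sum_{k=0}^{d-1}\binom{n-1}{k}.$$

\begin{definition}
Let $u_1,\dots,u_n$ be independent and uniformly distributed on $\Sd$, hence almost surely in general position. The isotropic random Schl\"afli cone $S_n$ is the random cone which, given $u_1,\dots,u_n$, is uniformly distributed on $\T$.
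\end{definition}

The moments to be computed are therefore
\begin{equation}\label{def}
\E(\Lambda_r\Lambda_s)(S_n)=\frac{1}{C(n,d)}\,\E\sum_{C\in\T}\Lambda_r(C)\Lambda_s(C).
\end{equation}
They will be expressed by the constants
\begin{equation}\label{theta}
\theta(m,p):=\iint\Big(1-\frac{\alpha(x,y)}{\pi}\Big)^m\sigma_L(\D x)\,\sigma_L(\D y),\qquad m\ge 0,\quad p=\dim L\ge 1,
\end{equation}
where $0^0:=1$. The choice of the $p$-dimensional subspace $L$ is immaterial. For $p\ge 2$, spherical polar coordinates with pole $y$ give
\begin{equation}\label{theta2}
\theta(m,p)=\frac{\omega_{p-1}}{\omega_p}\int_0^\pi\Big(1-\frac{t}{\pi}\Big)^m\sin^{p-2}t\,\D t,\qquad \omega_k:=\frac{2\pi^{k/2}}{\Gamma(k/2)},
\end{equation}
which is the definition used in \cite{HS16}. For $p=1$, the angle is $0$ or $\pi$ with equal probabilities, hence $\theta(0,1)=1$ and $\theta(m,1)=1/2$ for $m\ge 1$. We set $\theta(m,p):=0$ for $m<0$, and $\binom{a}{b}:=0$ unless $0\le b\le a$.

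\section{A counting identity}\label{sec3}

In this section, $u_1,\dots,u_n$ are fixed unit vectors in general position. We first express $\Lambda_r(C)$ by measures that do not depend on the cell $C$.

\begin{lemma}\label{L3.1}
For $C\in\T$ and $r\in\{1,\dots,d\}$,
$$ \Lambda_r(C)=\sum_{|I|=d-r}\sigma_{L_I}(C).$$
\end{lemma}

\begin{proof}
If $|I|=d-r$, then $C\cap L_I$ is a face of $C$. Either it has dimension $r$ and spans $L_I$, or it has smaller dimension and $\sigma_{L_I}(C)=0$. Conversely, let $F\in{\mathcal F}_r(C)$ and $I:=\{i:F\subset H_i\}$. As for any face of a cone given by linear inequalities, $F=C\cap L_I$ and $\lin F=L_I$. Hence $|I|=d-r$. Any other index set that yields $F$ is contained in $I$, so $F$ occurs exactly once in the sum.
\end{proof}

Next, we count the cells containing two given points $x,y$. We say that $H_i$ {\em separates} $x$ and $y$ if $\langle u_i,x\rangle\langle u_i,y\rangle<0$.

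\begin{lemma}\label{L3.2}
Let $x,y\in\Sd$, and suppose that exactly $k$ of the hyperplanes $H_i$ contain both points. The number $N(x,y)$ of cells containing both points is $0$ if some $H_i$ separates them, and $2^k$ otherwise.
\end{lemma}

\begin{proof}
The condition $x,y\in C_\eps$ restricts each sign $\eps_i$ separately. It allows no value if $H_i$ separates the points, both values if $H_i$ contains both points, and exactly one value otherwise. It remains to check that every $C_\eps$ containing $x$ is a cell. The vectors $u_i$ orthogonal to $x$ are fewer than $d$ in number and thus linearly independent, so there is a vector $v$ with $\eps_i\langle u_i,v\rangle=1$ for all of them. For small $t>0$, the point $x+tv$ satisfies all inequalities defining $C_\eps$ strictly.
\end{proof}

Now let $r,s\in\{1,\dots,d\}$. We apply Lemma \ref{L3.1} to both factors and sum over the cells first:
$$ \sum_{C\in\T}\Lambda_r(C)\Lambda_s(C)=\sum_{|I|=d-r}\;\sum_{|J|=d-s}\iint N(x,y)\,\sigma_{L_I}(\D x)\,\sigma_{L_J}(\D y).$$
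For $i\notin I$, the subspace $H_i\cap L_I$ is a proper subspace of $L_I$ and hence a $\sigma_{L_I}$-null set, and likewise for $J$. For almost all $(x,y)$, the hyperplanes containing both points are therefore those with index in $I\cap J$. A hyperplane with index in $I\cup J$ contains one of the points and so does not separate them. Thus, Lemma \ref{L3.2} gives the identity
\begin{equation}\label{count}
\sum_{C\in\T}\Lambda_r(C)\Lambda_s(C)=\sum_{|I|=d-r}\;\sum_{|J|=d-s}2^{|I\cap J|}\,Q_{I,J},
\end{equation}
where
$$ Q_{I,J}:=\iint\prod_{i\notin I\cup J}{\bf 1}\{\langle u_i,x\rangle\langle u_i,y\rangle\ge 0\}\;\sigma_{L_I}(\D x)\,\sigma_{L_J}(\D y).$$

\section{Mixed second moments}\label{sec4}

From now on, the vectors $u_i$ are independent and uniformly distributed on $\Sd$. It remains to find $\E Q_{I,J}$. Isotropy enters through the following two standard facts.

\begin{lemma}\label{L4.1}
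{\rm (a)} Fixed points $x,y\in\Sd$ are separated by $u_1^\perp$ with probability $\alpha(x,y)/\pi$.

{\rm (b)} Let $L$ be a fixed linear subspace, let $0\le k<\dim L$, and put $M:=L\cap u_1^\perp\cap\dots\cap u_k^\perp$. Then $\E\sigma_M(A)=\sigma_L(A)$ for every Borel set $A$.
\end{lemma}

\begin{proof}
(a) Project $u_1$ orthogonally to a two-dimensional subspace containing $x$ and $y$. The direction of the projection is uniform on the unit circle, and the directions for which separation occurs form two opposite arcs, each of length $\alpha(x,y)$.

(b) The distribution of $M$ is invariant under the orthogonal maps of $\Rd$ that carry $L$ onto itself. Hence $\E\sigma_M(\cdot)$ is a probability measure on $L\cap\Sd$ that is invariant under all orthogonal maps of $L$, and so it equals $\sigma_L$.
\end{proof}

Fix $I,J$ with $|I|=d-r$ and $|J|=d-s$, and define $p$ by $|I\cap J|=d-p$. Then $\max\{r,s\}\le p\le d$. The vectors $u_i$ fall into four independent groups, some possibly empty:
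$$
\begin{array}{c|cccc}
\mbox{indices} & I\cap J & I\setminus J & J\setminus I & \{1,\dots,n\}\setminus(I\cup J)\\ \hline
\mbox{number} & d-p & p-r & p-s & m:=n-d-p+r+s.
\end{array}
$$
We integrate $Q_{I,J}$ over one group at a time. Fubini's theorem applies, since the integrand is nonnegative and the measures $\sigma_{L_I},\sigma_{L_J}$ depend weakly continuously, hence measurably, on vectors in general position.

The subspaces $L_I$ and $L_J$ do not involve the fourth group. By Lemma \ref{L4.1}(a), integration over this group turns $Q_{I,J}$ into
$$ \iint\Big(1-\frac{\alpha(x,y)}{\pi}\Big)^m\sigma_{L_I}(\D x)\,\sigma_{L_J}(\D y).$$
Now hold the first group fixed, and with it the $p$-dimensional subspace $L:=L_{I\cap J}$. Then $L_I=L\cap L_{I\setminus J}$ depends only on the second group, and $L_J=L\cap L_{J\setminus I}$ only on the third. By Lemma \ref{L4.1}(b), integration over the second group replaces $\sigma_{L_I}$ by $\sigma_L$, and integration over the third replaces $\sigma_{L_J}$ by $\sigma_L$. What is left is the constant (\ref{theta}). Thus,
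\begin{equation}\label{EQ}
\E Q_{I,J}=\theta(m,p).
\end{equation}

For given $p$, the pairs $(I,J)$ are obtained by choosing $J$, then $I\cap J$ inside $J$, and then $I\setminus J$ outside $J$. Their number is
$$ \binom{n}{d-s}\binom{d-s}{d-p}\binom{n-d+s}{p-r}.$$
Together with (\ref{def}), (\ref{count}) and (\ref{EQ}), this proves the formula of Hug and Schneider \cite[Theorem 8.1]{HS16}.

\begin{theorem}\label{T4.1}
Let $d\ge 2$, $n\ge 1$ and $r,s\in\{1,\dots,d\}$. For the isotropic random Schl\"afli cone $S_n$ in $\Rd$,
\begin{align}\label{main}
&\E(\Lambda_r\Lambda_s)(S_n)\\
&=\frac{\binom{n}{d-s}}{C(n,d)}\sum_{p=\max\{r,s\}}^d 2^{d-p}\binom{d-s}{d-p}\binom{n-d+s}{p-r}\,\theta(n-d-p+r+s,\,p).\nonumber
\end{align}
\end{theorem}

Small values of $n$ need no separate treatment. The cells were never assumed to be pointed, and if $n<d-r$ or $n<d-s$, then the double sum in (\ref{count}) is empty and both sides of (\ref{main}) vanish.

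For $m\ge 0$, the number of pairs $(I,J)$ counted above is also the multinomial coefficient
$$ \frac{n!}{(d-p)!\,(p-r)!\,(p-s)!\,m!}$$
of the four group sizes. This gives the second version of the formula in \cite{HS16}, in which the symmetry in $r$ and $s$ is visible.

The known first moments follow from the same two lemmas. By Lemma \ref{L3.2}, $N(x,x)=2^{d-r}$ for $\sigma_{L_I}$-almost all $x$ if $|I|=d-r$. Summing the identity of Lemma \ref{L3.1} over the cells, we get
$$ \E\Lambda_r(S_n)=\frac{2^{d-r}\binom{n}{d-r}}{C(n,d)}.$$
With (\ref{main}), this determines the covariance matrix of $(\Lambda_1(S_n),\dots,\Lambda_d(S_n))$.

\medskip

\noindent{\bf Remark.} The term $p=1$ appears in (\ref{main}) only for $r=s=1$. The expression (\ref{theta2}) is not defined for $p=1$, and (\ref{theta}) supplies the value that has to be used. As an illustration, let $d=3$ and $n=4$. Four great circles in general position cut the sphere into $8$ triangles and $6$ quadrangles, and $\Lambda_1$ is half the number of vertices. Hence $\E\Lambda_1^2(S_4)=(8\cdot\frac94+6\cdot 4)/14=3$. Formula (\ref{main}) gives
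$$ \frac{6}{14}\big(4\,\theta(2,1)+8\,\theta(1,2)+\theta(0,3)\big)=\frac{6}{14}\,(2+4+1)=3.$$

\end{document}
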